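# Simultaneous Control of Wave Systems with Crossing Speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ wave equations with different metrics, driven by one interior control. Niu proved that the geometric control condition gives controllability up to finite codimension when the metrics are strictly ordered in the control region. We replace the ordering by a bracket condition, and deduce that for generic metrics, in any dimension, geometric control alone gives exact controllability. For proportional metrics we find the exact interior obstruction, when $d\le2$ or the coefficients are analytic: two speeds agree to second order along a geodesic arc. We then show that this criterion fails for three smooth speeds in every dimension $d\ge3$.

## 1. Introduction

Fix a smooth bounded connected domain $\Omega\subset\mathbb R^d$ and smooth fields $K_1,\dots,K_n$ of positive definite symmetric matrices on $\overline\Omega$. Put
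$$\kappa_j=(\det K_j)^{-1/2},\qquad \Delta_j=\kappa_j^{-1}\operatorname{div}(\kappa_jK_j\nabla\,\cdot),\qquad k_j(x,\xi)=K_j(x)\xi\cdot\xi .$$
The control region $\omega$ is a nonempty relatively open subset of $\overline\Omega$, and $b_1,\dots,b_n$ are nonzero real numbers. We study
$$\begin{cases}(\partial_t^2-\Delta_j)u_j=b_jf\mathbf 1_\omega&\text{in }]0,T[\times\Omega,\\ u_j=0&\text{on }]0,T[\times\partial\Omega,\end{cases}\qquad 1\le j\le n,\tag{1.1}$$
with $f\in L^2(]0,T[\times\omega)$.

**Definition 1.1.** Let $\mathcal R\subset(H_0^1\times L^2)^n$ be the space of states reachable from rest at time $T$. The system is *exactly controllable* if $\mathcal R$ is the whole space, and *partially controllable* if $\mathcal R$ has finite codimension.

The second notion is the $\mathbb P$-exact controllability of [N], for a projector with finite dimensional kernel.

The adjoint states are the tuples $V=(v_1,\dots,v_n)$ of free Dirichlet waves, with the conserved norm of $(L^2\times H^{-1})^n$. They are observed through
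$$\mathcal OV=b_1\kappa_1v_1+\dots+b_n\kappa_nv_n .$$
By duality, partial controllability is equivalent to an estimate
$$\|V\|\le C\|\mathcal OV\|_{L^2(]0,T[\times\omega)}+\|\mathcal KV\|,\qquad\mathcal K\text{ compact}.\tag{1.2}$$
In that case $\mathcal R$ is closed, and its codimension is the dimension of the kernel of the observation.

**Definition 1.2.** The pair $(\omega,T)$ satisfies *GCC* for $K_j$ if every generalized bicharacteristic of $\partial_t^2-\Delta_j$ passes over $]0,T[\times\omega$.

**Definition 1.3.** Let $E_\lambda$ be the space of $(\phi_j)\in(H^1_0)^n$ with $-\Delta_j\phi_j=\lambda^2\phi_j$ for all $j$ and $\sum b_j\kappa_j\phi_j=0$ in $\omega$. *Unique continuation of eigenfunctions* means that $E_\lambda=\{0\}$ for all $\lambda\geq0$.

The closest earlier results are the following.

- For one equation, GCC implies observability by Bardos, Lebeau and Rauch [BLR]. The version of Burq, Dehman and Le Rousseau [BDL] needs no assumption on the order of contact with the boundary.
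- Tebou [T] treated constant speeds. Lazar and Zuazua [LZ] and Lazar [La] used H-measures to observe sums of waves whose characteristic sets are disjoint over $\omega$.
- Niu [N, Theorems 2.1 and 2.5] proved partial controllability of (1.1) under GCC, finite order contact with the boundary, and $K_1>\dots>K_n$ in $\omega$. With unique continuation of eigenfunctions this gives exact controllability. In [N], unique continuation is shown to fail in examples, and to be generic for $n=2$, $d\le2$.
- Coupled equations with two distinct speeds are studied in [DLL] and [LN].

These simultaneous control results rest on disjoint characteristic cones. For $d\ge2$ this excludes an open set of systems, because the cones of $K_i$ and $K_j$ meet wherever $K_i-K_j$ is indefinite. Here the cones may cross, and in Theorem 2.6 the equations may even share a ray.

### 1.1. Plan of the paper

Section 2 states the results. Section 3 reduces controllability to a local separation property. That property is proved for general metrics in Section 4 and for proportional metrics in Section 5. Section 6 constructs the counterexample, and Section 7 treats generic metrics. The Appendix proves an algebraic lemma.

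### 1.2. Ideas of the proof

We keep the compactness–uniqueness scheme of [BLR] and [N]. If the waves cancel, each defect measure is dominated by the others. Invariance then confines it to the zeros of iterated Poisson brackets.

On a common ray these measures cannot tell the waves apart. We zoom in at the scale $\sqrt h$ of Gaussian beams [R], [CR], around a well chosen ray. The limits solve Schrödinger equations with distinct quadratic potentials, and we prove that they cannot cancel. The tool is Bernstein's characteristic variety for the Weyl algebra [C].

In the counterexample, flat perturbations of the speeds in a third variable imitate arbitrary unitary matrices. The use of short pulses to move a wave by a diffeomorphism is borrowed from bilinear quantum control [BP].

## 2. Main results

Let $k_j^\partial$ be the dual of the metric induced on $\partial\Omega$ by $K_j^{-1}$. We write $H_k$ for the Hamiltonian field of $k$.

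**Definition 2.1.** For two dual metrics $k,k'$ on a manifold $X$, let $Z(k,k')\subset T^*X\setminus0$ be the set of common zeros of
$$H_{q_1}\cdots H_{q_r}(k-k'),\qquad r\ge0,\quad q_1,\dots,q_r\in\{k,k'\}.\tag{2.1}$$
A *resonant arc* of $(k,k')$ is a nonconstant piece of integral curve of $H_k$ contained in $Z(k,k')$.

**Theorem 2.2.** *Let $T>0$ and assume that:*

1. *$(\omega,T)$ satisfies GCC for each $K_j$;*
2. *for $i\ne j$, the pair $(k_i,k_j)$ has no resonant arc over $\omega\cap\Omega$;*
3. *for $i\ne j$, the pair $(k_i^\partial,k_j^\partial)$ has no resonant arc over $\omega\cap\partial\Omega$.*

*Then (1.1) is partially controllable, and $\operatorname{codim}\mathcal R=2\sum_{\lambda>0}\dim E_\lambda$. In particular, it is exactly controllable if and only if unique continuation of eigenfunctions holds.*

**Remark 2.3.** Condition 3 is void if $\omega\subset\Omega$ or $d=1$. If $K_1>\dots>K_n$ in $\omega$, the functions (2.1) with $r=0$ already have no zero. Thus Theorem 2.2 contains Theorems 2.1 and 2.5 of [N].

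For most metrics, only GCC has to be checked.

**Theorem 2.4.** *For all $d$ and $n$, a residual set of tuples $(K_j)$, in the $C^\infty$ topology, has the following property: (1.1) is exactly controllable for every $(\omega,T)$ satisfying GCC for each $K_j$.*

*Moreover, for any tuple $(K_j)$, the tuple $(e^{\varphi_j}K_j)$ has this property for almost every choice of real polynomials $\varphi_1,\dots,\varphi_n$ of degree less than $2d$.*

We next consider proportional metrics $K_j=c_j^2K$, where the equations differ by their speeds $c_j(x)$.

**Definition 2.5.** A *contact arc* is a nonconstant geodesic arc of some $K_i$, lying in $\Omega$, along which $K_i-K_j$ and its derivatives of order at most two vanish, for some $j\ne i$.

**Theorem 2.6.** *Let $K_j=c_j^2K$ and $T>0$.*

*(a) Suppose that $d\le2$, or that the $K_j$ are real analytic in $\omega\cap\Omega$. Then Theorem 2.2 holds with condition 2 replaced by the absence of contact arcs in $\omega\cap\Omega$.*

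*(b) In any dimension, if there is a compact contact arc of length $T$, then (1.1) is not partially controllable in time $T$, whatever $\omega$ is.*

**Corollary 2.7.** *Let $K_j=c_j^2K$.*

*(i) Suppose that $d\le2$ or that the $K_j$ are analytic, and that condition 3 holds on all of $\partial\Omega$. Then GCC implies partial controllability for every $(\omega,T)$ if and only if there is no contact arc.*

*(ii) Replace $\overline\Omega$ by a closed connected analytic manifold, with analytic $K_j$, and fix $(\omega,T)$ satisfying GCC for each $K_j$. Then (1.1) is partially controllable if and only if there is no contact arc. It is exactly controllable if and only if unique continuation of eigenfunctions holds as well.*

**Remark 2.8.** In the unit disc, take $n=2$, $K=\mathrm{Id}$, $c_1=1$ and $c_2^{-2}=1+x_2^2$. Both waves travel along the horizontal diameter at the same speed, yet GCC implies exact controllability. Indeed, Theorem 2.6(a) applies. If $(\phi_1,\phi_2)\in E_\lambda$, analyticity gives $\sum b_j\kappa_j\phi_j=0$ in $\Omega$. Then $\sum b_j\phi_j$ is harmonic, hence zero. So $(\kappa_1-\kappa_2)\phi_1=0$, and $\phi_1=\phi_2=0$.

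With $c_2^{-2}=1+x_2^3/2$ instead, partial controllability fails for $T<2$, even if $\omega=\overline\Omega$.

One would expect Theorem 2.6(a) to hold for all smooth speeds. It does not.

**Theorem 2.9.** *Let $d\ge3$ and $n\ge3$. On any $\Omega$ there are smooth $K_j=c_j^2K$ such that:*

1. *for $i\ne j$, the 2-jets of $c_i$ and $c_j$ differ at every point, and $c_i\ne c_j$ at every point of $\partial\Omega$;*
2. *the system (1.1) is not partially controllable for any $(\omega,T)$.*

**Remark 2.10.** We do not know whether Theorem 2.6(a) holds for two smooth speeds when $d\ge3$. We do not claim that condition 3 is optimal, nor condition 2 for non-proportional metrics.

## 3. Preliminaries

Generalized bicharacteristics enter only through the scalar estimate.

**Theorem 3.1** ([BLR], [BDL]). *If $(\omega,T)$ satisfies GCC for $K_j$, there is a compact set $\mathcal C_j\subset\,]0,T[\times\omega$ such that every free Dirichlet wave satisfies*
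$$\|(v,\partial_tv)(0)\|_{L^2\times H^{-1}}\le C\|v\|_{L^2(\mathcal C_j)}.$$

In [BDL] the estimate is written for $v=\partial_tu$, with $u$ of finite energy, on a whole cylinder. The set of unit speed generalized bicharacteristics is compact [H, §24.3]. Hence GCC survives a slight shrinking of $\omega$ and of the time interval, which gives the form above.

Call $V$ *$h$-localized* if it is a combination of solutions $e^{i\lambda t}\phi(x)$ with $\frac12\le h|\lambda|\le2$. Elliptic regularity then gives
$$\|(h\partial_{t,x})^\alpha v_j(t)\|_{L^2(\Omega)}\le C_\alpha\|V\|.\tag{3.1}$$
Given an open interval $I$, an *invisible sequence* is a bounded sequence of $h$-localized $V^h$, with $h\to0$, such that $\mathcal OV^h\to0$ in $L^2(I\times\omega)$. The separation property is:

**(S)** For every $I$ and every invisible sequence, each $v_j^h$ tends to $0$ in $L^2_{\rm loc}(I\times\omega)$.

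**Proposition 3.2.** *GCC for each $K_j$ and (S) imply the conclusions of Theorem 2.2.*

*Proof.* Choose intervals $I\Subset I'\Subset\,]0,T[$ with all $\mathcal C_j\subset I\times\omega$. By contradiction, (S) and Theorem 3.1 give $\|V\|\le C\|\mathcal OV\|_{L^2(I\times\omega)}$ for $h$-localized $V$ with $h\le h_0$.

We sum these estimates dyadically, as in [Le]. Take a real smooth $\varphi$ supported in $\frac12\le|\tau|\le2$, with $\sum_{k\in\mathbb Z}\varphi(2^{-k}\tau)^2=1$ for $\tau\neq0$. The operator $\varphi(hD_t)$ commutes with $\mathcal O$ and has a rapidly decreasing kernel. So for every $V$,
$$\|\varphi(hD_t)V\|\le C\|\varphi(hD_t)(\mathbf 1_{I'}\mathcal OV)\|_{L^2(\mathbb R\times\omega)}+Ch\|V\|.$$
Square, sum over $h=2^{-k}\le h_0$, and decrease $h_0$ to absorb the last term. This gives (1.2) on $I'\times\omega$, with $\mathcal K$ of finite rank.

For $s>\sup I'$, the spaces $\mathscr N(s)=\{V:\mathcal OV=0\text{ on }]0,s[\times\omega\}$ are therefore finite dimensional, and they decrease with $s$. Thus $\mathscr N(s_1)=\mathscr N(s_2)$ for some $\sup I'<s_1<s_2<T$. Small positive time translations map this space injectively into itself. It is then invariant under all translations, and equals $\mathscr N(T)$. Diagonalizing the unitary translation group shows that it is the sum of the spaces $e^{\pm i\lambda t}E_\lambda$. ∎

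## 4. High Frequency Estimates

Fix an invisible sequence and put $w_j=b_j\kappa_jv_j^h$. We extract subsequences without further mention.

### 4.1. Defect measures

Let $\mu_j$ be the semiclassical measure of $v_j^h$ on $T^*(I\times\Omega)$, for the density $\kappa_j\,dt\,dx$. It is supported in $\{\tau^2=k_j,\ \frac12\le|\tau|\le2\}$ and is invariant under $H_{k_j-\tau^2}$ [Z, Ch. 5]. By (3.1), $v_j^h\to0$ in $L^2_{\rm loc}$ of any open set over which $\mu_j$ vanishes.

If $A$ is a test operator supported in $I\times\omega$, then $\|Aw_i\|\le\sum_{j\ne i}\|Aw_j\|+o(1)$. Hence, over $I\times(\omega\cap\Omega)$,
$$\mu_i\le C\sum_{j\ne i}\mu_j,\qquad 1\le i\le n.\tag{4.1}$$

**Lemma 4.1.** *Let $k_1,\dots,k_n$ be dual metrics on a manifold $X$ without boundary, no two of which have a resonant arc. Let $\mu_j\ge0$ be Radon measures on $T^*(I\times X)$, supported in $\{\tau^2=k_j,\ \tau\ne0\}$, invariant under $H_{k_j-\tau^2}$, and satisfying (4.1). Then all $\mu_j$ vanish.*

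*Proof.* For $g\in C^\infty(T^*X)$, an orbit of the $j$-th flow meets $\{g=0,\ H_{k_j}g\ne0\}$ at countably many times. By invariance and Fubini's theorem, this set is $\mu_j$-null.

At a point outside $Z_{ij}=Z(k_i,k_j)$, consider a shortest nonvanishing expression (2.1). If $r=0$, then $\tau^2\ne k_i$ or $\tau^2\ne k_j$. Otherwise the point lies in $\{g=0,\ H_{k_i}g\ne0\}$ or in $\{g=0,\ H_{k_j}g\ne0\}$, for one of the countably many functions $g$ in (2.1). So the complement of $Z_{ij}$ is the union of a $\mu_i$-null set $A_j$ and a $\mu_j$-null set $B_j$.

Fix $i$. The complement of $\bigcup_{j\ne i}Z_{ij}$ lies in $\bigcup_{j\neq i}A_j\cup\bigcap_{j\neq i}B_j$, which is $\mu_i$-null by (4.1). Hence the finitely many closed sets $Z_{ij}$ cover $\operatorname{supp}\mu_i$. If this support is nonempty, it contains an orbit, and a subarc of that orbit lies in one $Z_{ij}$. This is a resonant arc. ∎

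### 4.2. Concentration on the boundary

**Lemma 4.2.** *Assume condition 3. If all $v_j^h\to0$ in $L^2_{\rm loc}(I\times(\omega\cap\Omega))$, the same holds in $L^2_{\rm loc}(I\times\omega)$.*

*Proof.* Near a point of $\omega\cap\partial\Omega$, take coordinates $(x_1,x')$, common to all $j$, in which $\Omega=\{x_1>0\}$. Fix $j$ and write $v=v_j^h$. Then $x_1v\to0$ locally in $L^2$. Complete the square:
$$k_j=a(\xi_1+\beta\cdot\xi')^2+r(x,\xi'),\qquad a>0,\qquad r|_{x_1=0}=k_j^\partial .$$
Put $\mathsf N=hD_1+\beta\cdot hD'$ and $P=h^2(\partial_t^2-\Delta_j)$. If $A$ is compactly supported in $I$ times the chart and $Av$ vanishes on the boundary, Green's formula gives
$$h^{-1}([P,A]v,v)=0.\tag{4.2}$$

First take $A=\phi x_1\mathsf N$, with a cutoff $\phi\ge0$. Then $\frac ih[P,A]=2a\phi\mathsf N^2+x_1B+hB'$, where $B,B'$ are semiclassical differential operators. By (3.1) and an integration by parts, $\mathsf Nv\to0$ locally in $L^2$.

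Next take tangential operators $A=\chi(x_1)q(t,x',hD_t,hD')$, with $q\in C_c^\infty$ and $\chi=1$ near $0$. The limits $(Av,v)\to\int q\,d\nu_j$ define a measure $\nu_j\geq0$ on $T^*(I\times\partial\Omega)$, supported where $\tau\ne0$.

Both $(a\mathsf N^2v,Av)$ and $h^{-1}([a\mathsf N^2,A]v,v)$ tend to zero. Indeed, after one integration by parts each is, up to $O(h)$, the product of $\mathsf Nv$ with a bounded sequence. No boundary term appears, by the Dirichlet condition. So $(Pv,Av)=0$ and (4.2) become
$$(k_j^\partial-\tau^2)\nu_j=0,\qquad\int H_{k_j^\partial-\tau^2}\,q\,d\nu_j=0.$$
The $\nu_j$ satisfy (4.1) for the same reason as the $\mu_j$. They vanish by Lemma 4.1, and (3.1) gives the conclusion. ∎

### 4.3. Proof of Theorem 2.2

Lemma 4.1 with $X=\omega\cap\Omega$, followed by Lemma 4.2, gives (S). Proposition 3.2 applies. ∎

## 5. Proportional Metrics

### 5.1. A moving frame and an algebraic lemma

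Write $K_1=(1+m_j)K_j$, so that $m_1=0$. Then $P_jw_j=0$, where
$$P_j=h^2(1+m_j)\,\kappa_j(\Delta_j-\partial_t^2)\kappa_j^{-1}$$
has principal symbol $(1+m_j)\tau^2-k_1$. For $z=(x,\xi)$, define the unitary operator
$$T_zu(Y)=h^{d/4}e^{-i\xi\cdot Y/\sqrt h}\,u(x+\sqrt h\,Y).$$

Let $\Lambda=\sqrt{k_1}$, and let $z(t)=(x(t),\xi(t))$ be an orbit of $H_\Lambda$. With $\zeta=(Y,\eta)$, expand
$$\Lambda(z(t)+\sqrt h\,\zeta)=\Lambda+\sqrt h\,\ell(t,\zeta)+hQ(t,\zeta)+\cdots,$$
where the first term is constant in $t$. Conjugation by $T_{z(t)}$ turns $hD_x$ into $\xi(t)+\sqrt hD_Y$, and $hD_t$ into
$$\mathcal T=hD_t-M,\qquad M=\Lambda+\sqrt h\,\ell^w .$$
The superscript $w$ denotes Weyl quantization in $Y$. We have $\mathcal T^2=hD_t(\mathcal T-M)+M^2+h[D_t,M]$. Taylor's formula therefore turns $h^{-1}P_j$ into
$$D_t(\mathcal T-M)+h^{-1}m_j\big(x(t)+\sqrt hY\big)\mathcal T^2-2\Lambda Q^w-\gamma_j(t)+\sqrt h\,\mathcal E_j.\tag{5.1}$$
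The scalar $\gamma_j$ is a smooth function of $z(t)$, and depends on $j$ only through the 1-jet of $K_j$ at $x(t)$. The remainder $\mathcal E_j$ is a differential operator in $Y$. Its coefficients and their derivatives are polynomially bounded in $Y$, uniformly in $h$ and locally uniformly in the orbit.

Put $L=D_t+Q^w$. Its propagator $U(t)$ is an automorphism of $\mathcal S$ and of $\mathcal S'$. It satisfies $U(t)^{-1}a^wU(t)=(a\circ\Phi_t)^w$, where $\Phi_t$ is the linearized flow of $H_\Lambda$ [CR, Ch. 3].

Let $\mathcal D^r$ be the span of the operators $Y^\alpha D_Y^\beta$ with $|\alpha|+|\beta|\le r$, and let $\mathcal D=\bigcup_r\mathcal D^r$. For $f\in\mathcal S'(\mathbb R^d)$, the top-degree symbols of the elements of $\mathcal D$ annihilating $f$ are the homogeneous elements of an ideal of $\mathbb C[Y,\eta]$. Let $\mathfrak r(f)$ be the radical of that ideal. The next lemma is proved in the Appendix.

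**Lemma 5.1.** *Let $S(t)$ be a smooth curve of real symmetric matrices with $\dot S>0$, and let $p\geq1$. Suppose that, for each $t$ in an open interval, $W_t(Y+S(t)\eta)\in\mathfrak r(f)$ for some nonzero homogeneous polynomial $W_t$ of degree $p$. Then $f=0$.*

### 5.2. Proof of Theorem 2.6(a)

For $d=1$ a resonant arc projects to a contact arc, so Theorem 2.2 applies. In general, by Lemma 4.2 and Proposition 3.2, it suffices to show that the $\mu_j$ vanish over $I\times(\omega\cap\Omega)$.

Suppose they do not. After relabelling and possibly complex conjugation, $\operatorname{supp}\mu_1$ contains a point $(t_0,\tau_0,z_0)$ over this set with $\tau_0=-\Lambda(z_0)$.

#### Step 1: Choice of a ray

Shrink $I$ around $t_0$, and take a small compact neighbourhood $\mathcal U$ of $z_0$. Choose $\chi\in C_c^\infty(\omega\cap\Omega)$ equal to $1$ near the projections of all orbits $z(t)$, $t\in\overline I$, with $z(t_0)=z\in\mathcal U$. Put $\psi_{j,z}(t)=T_{z(t)}(\chi w_j(t))$.

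We use the Hilbert norm $\|\psi\|_-=\|(|Y|^2+|D_Y|^2)^{-d}\psi\|_{L^2}$, whose completion lies in $\mathcal S'$. Fix $\phi_0\in C_c^\infty(\mathbb R^d)$ of $L^2$ norm one, and positive $\varepsilon_h\to0$ with $\varepsilon_h\ge\|\mathcal OV^h\|^2_{L^2(I\times\omega)}$. Set
$$\mathsf A(z)=\int_I\big|((\mathcal T-\Lambda)\psi_{1,z},\phi_0)\big|^2dt,\qquad \mathsf B(z)=\int_I\Big(\sum_j\|\psi_{j,z}\|_-^2+\varepsilon_h^{-1}\Big\|\sum_j\psi_{j,z}\Big\|_-^2\Big)dt.$$

Plancherel's formula gives $\int|(T_zu,\phi)|^2dz=(2\pi h)^d\|u\|^2\|\phi\|^2$. The operator defining $\|\cdot\|_-$ is Hilbert–Schmidt, and the flow preserves $dz$. Hence $\int_{\mathcal U}\mathsf B\le Ch^d$.

The function $(2\pi h)^{-d}|(T_zu,\phi_0)|^2$ is the Wigner function of $u$ convolved with an approximate identity. By polarization and (3.1), the measures
$$(2\pi h)^{-d}\big|(T_z\chi(hD_t-\Lambda(z))w_1(t),\phi_0)\big|^2dt\,dz$$
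converge to the projection of $(\tau-\Lambda)^2\chi^2b_1^2\kappa_1\mu_1$. Therefore $\int_{\mathcal U}\mathsf A\ge ch^d$ for small $h$.

It follows that $\mathsf B(z_h)<C'\mathsf A(z_h)$ for some $z_h\in\mathcal U$. We may assume that $z_h\to z_*$, and that $\psi_j^h=\mathsf A(z_h)^{-1/2}\psi_{j,z_h}$ converges weakly to $\psi_j$ in $L^2(I;\|\cdot\|_-)$. Then
$$\psi_1+\dots+\psi_n=0.\tag{5.2}$$
Write $x_h(t)$ for the ray of $z_h$. From now on $x(t)$, $Q$ and $L$ refer to the orbit of $z_*$.

We check that $\psi_1\neq0$. On each bounded set of $Y$, the operator (5.1) along the orbit of $z_h$ annihilates $\psi_j^h$ for small $h$. The function $g_h=((\mathcal T-M)\psi_1^h,\phi_0)$ has $L^2(I)$ norm tending to $1$. Since $m_1=0$, (5.1) bounds it in $H^1(I)$. Its limit $-2\Lambda(\psi_1,\phi_0)$ is therefore nonzero.

In the limit, $2\Lambda L\psi_1+\gamma_1\psi_1=0$. Thus $\psi_1(t)\ne0$ for every $t\in I$, and we may replace $I$ by any open subinterval.

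#### Step 2: Convergence of the coefficients

Put
$$a_j^h(t,Y)=h^{-1}m_j(x_h(t))+h^{-1/2}\nabla m_j(x_h(t))\cdot Y .$$
We claim that, after shrinking $I$,
$$a_j^h=\varrho_j^h\,(a_j+o(1))\quad\text{in }C^\infty_{\rm loc},\qquad\varrho_j^h\ge0,\qquad a_j(t,\cdot)\not\equiv0\text{ for all }t\in I.\tag{5.3}$$
Analyticity, or the assumption $d=2$, is used only here.

*Analytic case.* Let $F(t,z)$ be the value of $m_j$, or of one of its first derivatives, on the ray issued from $z$. Near $(t_0,z_*)$, write $F=\sum_rf_r(z)(t-t_0)^r$. Finitely many germs $f_0,\dots,f_s$ generate the ideal of all the $f_r$. Krull's intersection theorem, applied to the tail of the series, gives analytic $G_r$ with
$$F=\sum_{r\le s}f_r(z)\big[(t-t_0)^r+(t-t_0)^{s+1}G_r(t,z)\big].$$
So either $F(\cdot,z_h)\equiv0$, or $F(\cdot,z_h)/\max_{r\le s}|f_r(z_h)|$ converges near $t_0$ to a nonzero analytic function. Apply this to the $d+1$ coefficients of $a_j^h$, and let $\varrho_j^h$ be the largest resulting scale. This gives (5.3).

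*Case $d=2$.* Let $\sigma$ be the signed distance to the limit ray. Since that ray is not a contact arc, near some subarc we have $m_j=e\sigma^r$ with $e\ne0$ and $r\in\{0,1,2\}$. If $r=0$, then (5.3) holds with $\varrho_j^h=h^{-1}$.

The function $H_\Lambda^2\sigma$ vanishes on the submanifold $\{\sigma=H_\Lambda\sigma=0\}$, whose defining functions have independent differentials. So $\sigma(x_h(t))$ solves a linear second order ODE with coefficients converging in $C^\infty$. Hence $\sigma(x_h(t))=\delta_h(y(t)+o(1))$, where $\delta_h\to0$ and $y\ne0$ on a subinterval. For $r=1,2$ we get
$$m_j(x_h)=\delta_h^r(ey^r+o(1)),\qquad\nabla m_j(x_h)=\delta_h^{r-1}(rey^{r-1}\nabla\sigma+o(1)),$$
and (5.3) follows again by taking the larger scale.

#### Step 3: The limit system

Let $q_j(t,Y)=\frac12m_j''(x(t))Y\cdot Y$. Then $h^{-1}m_j(x_h+\sqrt hY)=a_j^h+q_j+o(1)$, and $\mathcal T^2\psi_j^h\to\Lambda^2\psi_j$ in distributions. We may assume that each $\varrho_j^h$ converges in $[0,\infty]$. Let $\mathcal F$ be the set of indices with a finite limit; it contains $1$.

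For $j\notin\mathcal F$, dividing (5.1) by $\varrho_j^h$ gives
$$a_j\psi_j=0.\tag{5.4}$$
For $j\in\mathcal F$ we obtain
$$L\psi_j=\Gamma_j\psi_j,\qquad\Gamma_j=\tfrac\Lambda2q_j+(\text{affine in }Y),\tag{5.5}$$
with coefficients smooth in $t$. In particular $\psi_j\in C^\infty(I;\mathcal S')$ for $j\in\mathcal F$.

For $j\in\mathcal F$, both $m_j$ and $\nabla m_j$ vanish on the limit ray, so this ray is a geodesic of $K_j$. As there is no contact arc, we can shrink $I$ so that the forms $q_j(t,\cdot)$, $j\in\mathcal F$, are pairwise distinct for every $t$. We also arrange that each $a_j(t,\cdot)$ has constant degree.

Let $\Pi=\prod_{j\notin\mathcal F}a_j$, let $\Pi_0$ be its top-degree part, and set
$$W(t,Y)=\Pi_0^{2n+1}\prod_{i<j,\ i,j\in\mathcal F}(q_i-q_j).$$
For every $t$ this is a nonzero homogeneous polynomial, of a fixed degree $p$.

For $j\in\mathcal F$ we have $m_j''\dot x=0$. For $j\notin\mathcal F$, the identity $\nabla_Ya_j^h\cdot\dot x_h=\sqrt h\,\partial_ta_j^h(t,0)$ gives $\nabla_Ya_j\cdot\dot x=0$. Consequently
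$$W(t,Y+s\dot x(t))=W(t,Y)\quad\text{for all }s.\tag{5.6}$$

#### Step 4: Elimination

By (5.2) and (5.4), $\Pi$ annihilates $\Psi=\sum_{j\in\mathcal F}\psi_j$. For $i\in\mathcal F$, let $\mathcal L_i=\prod_{l\in\mathcal F\setminus\{i\}}(L-\Gamma_l)$, in any order. It has order at most $2n$, so $\Pi^{2n+1}\mathcal L_i\Psi=0$ by Leibniz' rule.

If $A(t)\in\mathcal D^r$, then $[L,A]\in\mathcal D^r$, and (5.5) gives
$$(L-\Gamma_l)A\psi_j=(A\Gamma_j-\Gamma_lA+[L,A])\psi_j .$$
So $\mathcal L_i$ acts on $\psi_j$ as an element of $\mathcal D^{2|\mathcal F|-2}$. Its symbol of that degree is $\prod_{l\ne i}\frac\Lambda2(q_j-q_l)$, which vanishes unless $j=i$. Multiplying by the remaining factors of $W$, we find at each time
$$W\psi_i\in\sum_{j\in\mathcal F}\mathcal D^{p-1}\psi_j,\qquad i\in\mathcal F.\tag{5.7}$$
If $p=0$, this says that $\psi_1=0$, a contradiction. So $p\ge1$.

Fix $t$, and put $F_r=\sum_{j\in\mathcal F}\mathcal D^r\psi_j(t)$ and $G_r=F_r\cap\mathcal D\psi_1(t)$. By (5.7), $WF_r\subset F_{r+p-1}$. The $\mathbb C[Y,\eta]$-module $\bigoplus G_r/G_{r-1}$ embeds in $\bigoplus F_r/F_{r-1}$, so it is finitely generated. Hence $G_r\subset\mathcal D^{r+c}\psi_1(t)$ for some $c$ and all $r$. For $m>c$,
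$$W^m\psi_1(t)\in G_{m(p-1)}\subset\mathcal D^{mp-1}\psi_1(t).$$
This means that $W(t,\cdot)\in\mathfrak r(\psi_1(t))$.

#### Step 5: Conclusion

Start $U(t)$ and $\Phi_t$ at a time $t_1\in I$, and let $f=\psi_1(t_1)$. Since $\psi_1(t)$ is a nonzero multiple of $U(t)f$, we have $W(t,\cdot)\circ\Phi_t\in\mathfrak r(f)$.

As $\Phi_t\dot z(t_1)=\dot z(t)$, (5.6) shows that this polynomial is unchanged when $\Phi_t$ is replaced by the symplectic map
$$\zeta\longmapsto\Phi_t\big(\zeta+(t-t_1)\,\ell(t_1,\zeta)\,\dot z(t_1)\big).$$
Near $t_1$, the $Y$-component of this map is $A(t)(Y+S(t)\eta)$, with $A$ invertible and $S$ symmetric. Moreover
$$\dot S(t_1)=\partial_\xi^2\Lambda+\dot x\otimes\dot x>0,$$
because $\partial_\xi^2\Lambda\ge0$ has kernel $\mathbb R\xi$ and $\dot x\cdot\xi=\Lambda\ne0$. Lemma 5.1, with $W_t=W(t,A(t)\,\cdot)$, gives $f=0$. This contradicts Step 1. ∎

### 5.3. Proof of Theorem 2.6(b) and Corollary 2.7

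Let $x(t)$, $0\le t\le T$, be a unit speed contact arc of $K_1$ and $K_2$. Along it, $\gamma_1=\gamma_2$ and $m_2(x(t)+\sqrt hY)=O(h^{3/2}|Y|^3)$. Take a nonzero Schwartz solution of $2\Lambda L\psi+\gamma_1\psi=0$. Let $w$ be $T_{z(t)}^{-1}\psi(t)$, cut off near $x(t)$. By (5.1), $P_1w$ and $P_2w$ are $O(h^{3/2})$ in $L^2$.

For $j=1,2$, let $u_j$ be the free wave with the Cauchy data of $hw/\kappa_j$. The energy estimate gives $\kappa_j\partial_tu_j=h\partial_tw+O(\sqrt h)$ in $L^2$. Put
$$V^h=(\partial_tu_1/b_1,\,-\partial_tu_2/b_2,\,0,\dots,0).$$
Then $\|V^h\|\asymp1$, $V^h\rightharpoonup0$, and $\mathcal OV^h\to0$ in $L^2(]0,T[\times\Omega)$. So (1.2) fails, which proves (b).

Corollary 2.7(i) follows, since $(\overline\Omega,T)$ satisfies GCC for every $T>0$.

For (ii), the proof of (S) is local, and Theorem 3.1 holds on closed manifolds [RT]. The zero modes add a finite rank term to (1.2). The invariant space $\mathscr N(T)$ is nonzero exactly when it contains an eigenvector, that is, when $E_\lambda\ne\{0\}$ for some $\lambda\ge0$. Conversely, by analyticity a contact arc extends to a complete geodesic. The beam above, built in Fermi coordinates, then exists for every $T$. ∎

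## 6. A Counterexample

### 6.1. Two lemmas

Three different harmonic oscillators can almost cancel once an internal matrix variable is allowed.

**Lemma 6.1.** *There are distinct $\alpha_1,\alpha_2,\alpha_3\in\,]0,2[$ and $C>0$ such that the operators $\mathsf H_j=D_Y^2+\alpha_jY^2$ have the following property. For every $\delta>0$ there are $N$, functions $f_j\in\mathcal S(\mathbb R;\mathbb C^N)$ and Hermitian matrices $B_j$ with*
$$\mathsf H_jf_j=B_jf_j,\qquad\|f_1\|\ge1,\qquad\|f_j\|\le C,\qquad\|f_1+f_2+f_3\|\le\delta .$$

*Proof.* Take $\alpha_1=1$ and $\alpha_2,\alpha_3$ near $1$. Then $C_j=\mathsf H_1\mathsf H_j^{-1}$ is near the identity in operator norm. Let $\zeta=e^{2\pi i/3}$. The map $(X_2,X_3)\mapsto i\zeta X_2+i\zeta^2X_3$ is a real isomorphism from pairs of bounded self-adjoint operators onto all bounded operators. So the implicit function theorem solves
$$1+\zeta C_2e^{iX_2}+\zeta^2C_3e^{iX_3}=0.$$
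Thus $\sum_j\mathsf H_j^{-1}U_j=0$ for some unitary $U_j$.

The Hilbert–Schmidt kernel of $\mathsf H_j^{-1}U_j$ is $\sum_k\lambda_{jk}^{-1}e_{jk}\otimes u_{jk}$. Here $(\lambda_{jk},e_{jk})$ are the eigenpairs of $\mathsf H_j$, and $(u_{jk})_k$ is orthonormal. Let $f_j$ be a long partial sum, and identify the span of all retained $u_{jk}$ with $\mathbb C^N$. Let $B_j$ multiply each retained $u_{jk}$ by $\lambda_{jk}$ and vanish on their orthogonal complement. ∎

Next, diffeomorphisms close to the identity can imitate any unitary matrices.

**Lemma 6.2.** *Let $g_1,g_2,g_3\in U(N)$, $k\in\mathbb N$ and $\delta>0$, and let $J$ be an open interval. There are diffeomorphisms $\Theta_j$ of $\mathbb R$, with $\Theta_j-\mathrm{id}\in C_c^\infty(J)$ of $C^k$ norm at most $\delta$, and a linear map $\iota:\mathbb C^N\to C_c^\infty(J)$, such that*
$$\big|\|\iota\xi\|_{L^2}-|\xi|\big|\le\delta|\xi|,\qquad\|(\iota\xi)\circ\Theta_j-\iota g_j\xi\|_{L^2}\le\delta|\xi| .$$

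*Proof.* Write $g_j=e^{iG_j}$ with $G_j$ Hermitian. Tori $\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$ carry normalized measure. Consider smooth maps $u:\mathbb T^m\to U(N)$, real triangular fields $X_j=\sum_{l\le m}a_{jl}(\theta_1,\dots,\theta_{l-1})\partial_l$, and the Hermitian errors
$$R_j=(uG_j+iX_ju)u^{-1}.$$

We make these errors small by a greedy iteration of Kaczmarz type, starting from $m=0$, $u=\mathrm{Id}$. Given a rank one orthogonal projection $E$, replace $u$ by $e^{i\theta_{m+1}E}u$, and $X_j$ by $X_j+\operatorname{tr}(R_jE)\partial_{m+1}$. The new error is unitarily conjugate to $R_j-\operatorname{tr}(R_jE)E$. Its squared Hilbert–Schmidt norm is $|R_j|^2-(\operatorname{tr}R_jE)^2$. A fixed finite family of such $E$ spans the Hermitian matrices. So one of them reduces $\sum_j\|R_j\|^2_{L^2}$ by a fixed factor less than $1$.

The flow of $X_j$ preserves the measure. Its time one map $\vartheta_j$ therefore satisfies $\|u\circ\vartheta_j-ug_j\|_{L^2}\le\|R_j\|_{L^2}$, which is as small as we wish. This map has the form
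$$\vartheta_j(\theta)_l=\theta_l+\beta_{jl}(\theta_1,\dots,\theta_{l-1}).$$
Approximate the $\beta_{jl}$ uniformly by smoothed step functions of the same variables. We may then assume that, for some integer $q$, they take values in $\frac{2\pi}q\mathbb Z$ outside a closed set $\mathcal B$ of arbitrarily small measure.

Add a variable $\theta_0$, left fixed by $\vartheta_j$. The formula $F_\xi=\sum_{p=1}^Ne^{ip\theta_0}(u\xi)_p$ defines an isometry $\mathbb C^N\to L^2(\mathbb T^{m+1})$, and $|F_\xi|\le\sqrt N|\xi|$.

Take scales $r_0,\dots,r_m\to0$ with $r_{l-1}/r_l\in q\mathbb N$ and $r_l/r_{l-1}^{k+1}\to0$. Put $\theta(y)=(y/r_0,\dots,y/r_m)$. Choose $\chi,\tilde\chi\in C_c^\infty(J)$ with $\|\chi\|_{L^2}=1$ and $\tilde\chi=1$ near $\operatorname{supp}\chi$. Define
$$\iota\xi=\chi\cdot(F_\xi\circ\theta),\qquad\Theta_j(y)=y+\tilde\chi(y)\sum_{l=1}^mr_l\,\beta_{jl}(\theta(y)).$$
By triangularity, $\Theta_j\to\mathrm{id}$ in $C^{k+1}$. If $\tilde\chi(y)=1$ and $\theta(y)\notin\mathcal B$, then
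$$\theta(\Theta_j(y))=\vartheta_j(\theta(y))+o(1)\pmod{2\pi}.$$
Indeed, in the $l$-th coordinate the coarser terms contribute multiples of $2\pi$, and the finer ones contribute $o(1)$. Finally, $\theta(y)$ equidistributes in $\mathbb T^{m+1}$ by Weyl's criterion. Both estimates follow. ∎

### 6.2. Proof of Theorem 2.9

Embed $\mathbb T\times B$ in $\Omega$, where $B\subset\mathbb R^{d-1}$ is the closed ball of radius $\frac12$. Use coordinates $s\in\mathbb T$ and $(x,y,x')\in B$, with $x,y\in\mathbb R$. Choose $K$ to be Euclidean in these coordinates. Fix disjoint open intervals $J_\nu\subset\,]0,\frac18[$, $\nu\ge3$, shrinking to $0$.

#### Step 1: Phases and amplitudes

Fix $\nu$, and take $f_j,B_j$ from Lemma 6.1 with error $1/\nu$. Choose $\varepsilon\le1/\nu$ with $2\pi/\varepsilon\in\mathbb N$, such that $\|(e^{-is\mathsf H_j/2}-1)f_j\|\le1/\nu$ for $0\le s\le\varepsilon$.

Apply Lemma 6.2 to $g_j=e^{i\varepsilon B_j/2}$, with $J\Subset J_\nu$, $k=\nu+3$ and a small $\delta$. Constants in $O(\delta)$ may depend on $\nu$, $f_j$ and $\varepsilon$. Put
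$$F_j(Y,y)=(\iota f_j(Y))(y),\qquad e_j=e^{-i\varepsilon\mathsf H_j/2}F_j(\cdot,\Theta_j(y))-F_j .$$
Since $e^{-i\varepsilon\mathsf H_j/2}g_jf_j=f_j$, we have $\|e_j\|+\|\mathsf H_je_j\|=O(\delta)$.

Take smooth functions $\chi_0,\chi_1:[0,\varepsilon]\to[0,1]$. The first equals $1$ near $0$ and vanishes for $s\ge\varepsilon/2$. The second rises from $0$ to $1$ on a compact subinterval of $]\varepsilon-\varepsilon^2,\varepsilon[$. Set
$$\Psi_j(s,y)=y+\chi_1(s)(\Theta_j(y)-y),\qquad A_j(s,Y,y)=\big[e^{-is\mathsf H_j/2}(F_j+\chi_0(s)e_j)\big](Y,\Psi_j(s,y)).$$
By the definition of $e_j$, the amplitude $A_j$ extends to a smooth $\varepsilon$-periodic function of $s$. It is supported in $y\in J$.

Solve $\nabla\Psi_j\cdot\nabla S_j=0$ in the variables $(s,y)$, with $S_j=s$ for $y\le\inf J$. This is a transport equation in $y$, with coefficient $\partial_s\Psi_j/\partial_y\Psi_j=O(\delta)$ in $C^{\nu+2}$. So $S_j-s=O(\delta)$ in $C^{\nu+2}$, and it vanishes for $s$ outside the subinterval above. Multiply $S_j-s$ by a cutoff in $C_c^\infty(J_\nu)$ equal to $1$ near $\overline J$, and extend it periodically. Call the result $\sigma_{j\nu}$.

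As $\nabla\Psi_j\cdot\nabla S_j=0$, no $y$-derivative of $F_j$ or $e_j$ appears in $\nabla S_j\cdot\nabla A_j$. Therefore
$$2i\nabla S_j\cdot\nabla A_j+i(\Delta S_j)A_j-\mathsf H_jA_j=O(\delta)\quad\text{in }L^2(\mathbb T\times\mathbb R^2).\tag{6.1}$$
Fix $\delta$ so that all these $O(\delta)$ errors are at most $1/\nu$ and $\|\sigma_{j\nu}\|_{C^{\nu+2}}\le c_02^{-\nu}$, where $c_0$ is a small constant.

Outside a proportion $\varepsilon$ of the values of $s$, the three phases equal $s$ and $\|\sum_jA_j(s)\|\le C/\nu$. So for every $h$ with $h^{-1}\in\mathbb N$,
$$\Big\|\sum_{j\le3}e^{iS_j/h}A_j\Big\|\le C\nu^{-1/2},\qquad\|A_1\|\ge C^{-1},\qquad\|A_j\|\le C,\tag{6.2}$$
with $C$ independent of $\nu$ and $h$.

#### Step 2: The speeds

Now let $S_j=s+\sum_\nu\sigma_{j\nu}$ for $j\le3$. These functions are smooth. For $j>3$, put $S_j=s$ and choose further distinct $\alpha_j\in\,]0,2[$.

Take a smooth $q:\overline\Omega\to[0,\frac13]$ which is positive outside the solid torus and equals $x^2+q_0(y,x')$ inside it. Here $q_0\ge0$ vanishes exactly for $|(y,x')|\le\frac14$. Let $\rho$ be a cutoff supported in the interior of the solid torus and equal to $1$ on $\mathbb T\times\frac12B$. Define
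$$c_j^{-2}=1-\alpha_jq+\rho\,(|\nabla S_j|^2-1).$$
For small $c_0$ these functions are positive. For $i\ne j$, we have $\partial_x^2(c_i^{-2}-c_j^{-2})\ne0$ in the solid torus and $c_i\ne c_j$ outside it. This proves assertion 1.

#### Step 3: Invisible waves

With the amplitudes of stage $\nu$, put
$$u_j=h^{-1/4}e^{iS_j/h}A_j(s,x/\sqrt h,y)\,\chi_2(x)\chi_3(x'),\qquad j\le3.$$
Here $\chi_2,\chi_3$ are fixed cutoffs with small support, equal to $1$ near $0$. By (6.1), the Euclidean Laplacian satisfies
$$\|(h^2\Delta+c_j^{-2})u_j\|\le Ch/\nu+O_\nu(h^2).$$
We have $\Delta_j=c_j^2\Delta-(d-2)c_j\nabla c_j\cdot\nabla$. On the support of $u_j$, moreover, $|c_j-1|+|\nabla c_j|\le C(2^{-\nu}+|x|)$. Choose $h=h_\nu$ tending to $0$ fast enough. Using (6.2), we obtain in $L^2(\Omega)$
$$(h^2\Delta_j+1)u_j=o(h),\qquad\sum_{j\le3}\kappa_ju_j\to0,\qquad u_j\rightharpoonup0,\qquad\|u_1\|\ge c>0.$$

By the spectral theorem, $e^{it\sqrt{-\Delta_j}}u_j=e^{it/h}u_j+o(1)$, locally uniformly in $t$. The waves $v_j=b_j^{-1}e^{it\sqrt{-\Delta_j}}u_j$ for $j\le3$, with $v_j=0$ for $j>3$, violate (1.2) for every $(\omega,T)$. ∎

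## 7. Generic Properties

We prove Theorem 2.4. Let $\mathcal P$ be the space of real polynomials of degree less than $2d$, and put $\tilde k_j=e^{\varphi_j}k_j$.

### 7.1. Absence of resonant arcs

Fix $i\ne j$ and $\varphi_i$. On $\{\tilde k_i=1\}\times\mathcal P$, consider the map
$$(z,\varphi_j)\longmapsto\big(H_{\tilde k_i}^r(\varphi_j+\log k_j)(z)\big)_{0\le r<2d}\in\mathbb R^{2d}.$$
It is a submersion in $\varphi_j$. To see this, use the powers of an affine function with a simple zero along the geodesic through $z$. Since $\{\tilde k_i=1\}$ has dimension $2d-1$, the zero set has dimension $\dim\mathcal P-1$. Its projection on $\mathcal P$ is null.

So for almost every $\varphi_j$, the functions $H^r_{\tilde k_i}(\tilde k_i-\tilde k_j)$, $r<2d$, have no common zero on $\{\tilde k_i=1\}$. The same argument applies to the boundary metrics. By compactness, these conditions are open in $(K_j)$. They imply conditions 2 and 3 for every $\omega$.

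### 7.2. Unique continuation of eigenfunctions

As in [N], it suffices to separate the spectra. If they are pairwise disjoint, an element of $E_\lambda$ has at most one nonzero component. That component vanishes in $\omega$, hence everywhere by elliptic unique continuation.

Each eigenvalue depends continuously on the metric, so disjointness of the spectra is a $G_\delta$ condition. Adding a constant $s$ to $\varphi_j$ multiplies the eigenvalues of $-\Delta_j$ by $e^s$. Only countably many $s$ produce a coincidence. By Fubini's theorem, the spectra are disjoint for almost every $(\varphi_j)$.

Theorem 2.2 now gives the second assertion of Theorem 2.4. Taking the $\varphi_j$ small shows that the $G_\delta$ set just described is dense, which gives the first. ∎

## Appendix A. Proof of Lemma 5.1

Let $\mathcal V$ be the set of complex symmetric matrices $S$ such that $W(Y+S\eta)\in\mathfrak r(f)$ for some nonzero homogeneous $W$ of degree $p$. It is the locus where a linear map between finite dimensional spaces, polynomial in $S$, fails to be injective. So $\mathcal V$ is algebraic.

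Choose a minimal algebraic subset $\mathcal V'\subset\mathcal V$ containing a subarc of $S(t)$. By minimality, that subarc contains a regular point $S(t)$ of $\mathcal V'$. The complex tangent space there contains $\dot S(t)$, hence also $-i\dot S(t)$. Since $\dot S>0$, the set $\mathcal V$ contains a matrix $S$ with $\operatorname{Im}S<0$.

For this $S$, the function $F=e^{-iSD\cdot D/2}f$ is entire and $|F(Y)|\le Ce^{C|Y|^2}$ on $\mathbb C^d$. We also have
$$Ye^{-iSD\cdot D/2}=e^{-iSD\cdot D/2}(Y+SD).$$
Some operator with top-degree symbol $W(Y+S\eta)^m$ annihilates $f$. Therefore
$$W(Y)^mF=AF\quad\text{for some }A\in\mathcal D^{mp-1}.\tag{A.1}$$

Choose radii $\varrho_l>0$ such that one monomial of $W$ strictly dominates the sum of the others on the torus $|Y_l|=\varrho_l$. Let $M(r)$ be the maximum of $|F|$ on the polydisc $|Y_l|\le r\varrho_l$. It is attained on the torus $|Y_l|=r\varrho_l$, where $|W|\ge cr^p$. For $r\ge1$, Cauchy's inequalities on discs of radius comparable to $1/r$ give
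$$|AF|\le Cr^{mp-1}M\big(\sqrt{r^2+1}\big)$$
on that torus. With (A.1), this yields $M(\sqrt{r^2+1})\ge c\,rM(r)$. By induction,
$$c^k\sqrt{k!}\;M(1)\le M\big(\sqrt{k+1}\big)\le Ce^{Ck}\quad\text{for all }k\geq1.$$
So $M(1)=0$. Hence $F=0$, and $f=0$. ∎
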